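\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\D{\mathbb{D}}
\def\U{\mathbb{U}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\T{\mathfrak{T}}
\def\V{\mathbf{V}}
\def\be{\mathbf{e}}
\def\ee{\mathcal{E}}
\def\z{\mathcal{Z}}
\def\dd{\mathrm{d}}
\def\ve{\varepsilon}

\title{A short proof of the pruned forest representation\\ of the Brownian disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Gall and Riera showed that the free Brownian disk can be built from a labeled forest pruned at label zero, the labels being distances from an arc of the boundary. This is the theorem behind their spatial Markov property. We give a much shorter proof. We cut a pointed Boltzmann triangulation along a hull, obtain the length of the cut from a Tauberian theorem, and pass to the limit in the map that undoes the cut. The limiting map identifies the metric, the volume measure and the boundary curve.
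\end{abstract}

\section{Introduction}

Large random planar maps with a boundary converge, after rescaling, to compact metric spaces called Brownian disks. This is due to Bettinelli and Miermont \cite{Bet,BM}. Maps with a simple boundary were treated by Gwynne and Miller \cite{GM1} and by Albenque, Holden and Sun \cite{AHS}. We consider the free Brownian disk, which has a prescribed perimeter and a random volume. It has several constructions from labeled $\R$-trees, and each makes one family of distances visible. Labels measure distances from an interior point in \cite{Bet,BM}, from the whole boundary in \cite{Disks}, and from a boundary point in \cite{Repre}. The main theorem of Le Gall and Riera \cite[Theorem 16]{LR} gives a construction where they measure distances from an arc of the boundary. Our aim is a short proof of that theorem.

Here is an informal statement; the precise one is Theorem \ref{main}. Label the segment $[0,\xi]$ by $\sqrt3$ times a Brownian excursion, and graft on it a Poisson family of Brownian trees with Brownian labels. The usual gluing rules turn this forest into a pointed Brownian disk $\D$ of perimeter $\xi$. Now prune every branch where its label first vanishes, and allow only those gluings that involve positive labels. The resulting space $\U$ is a free Brownian disk of perimeter $\xi+\z$, where $\z$ is the exit measure of the forest at $0$. Its boundary consists of the segment and of an arc of length $\z$ made of the points with label zero.

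The interest of this result is that it leads to a spatial Markov property: the complement of a hull centered at a boundary point of a Brownian disk is again a Brownian disk \cite[Section 6]{LR}. We do not revisit that deduction. The half-plane version of the property \cite{LR2} is in turn the basis of the continuous peeling explorations of Mourichoux and Riera \cite{MR}.

The only earlier proof known to us is that of \cite{LR}; a similar scheme is applied to the Brownian annulus in \cite{LM}. It starts by growing a hull around the marked vertex of a Boltzmann triangulation until the hull touches the boundary, and by observing that what remains is a Boltzmann triangulation. Four substantial steps follow. The perimeter of the hull is studied through the enumeration of triangulations with two boundaries, an $h$-transform and a potential kernel. The metric of $\U$ is extended to the points of label zero with moment estimates from \cite{Disks}. The discrete and continuous intrinsic metrics are compared through a chain of Gromov--Hausdorff approximations. Finally, the volume measure is recovered from the theorem that it is a Hausdorff measure \cite{Hausdorff}.

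We keep the starting point and replace these four steps by three observations. First, the weight of a hull does not depend on the outer perimeter $n$. The fact that probabilities add up to one for every $n$ then determines the limit law of the hull perimeter, with no need to count hulls. Second, the map from the remaining triangulation into the original one is $1$-Lipschitz, so it has subsequential limits. A few elementary properties of this map survive in the limit, and they identify the metric and the volume together. Third, the extension to the points of label zero needs no estimate. The cluster set at such a point is a connected part of the boundary that the limiting map collapses, and this map collapses no arc.

Several ideas are borrowed. Besides the choice of the hull, we take from \cite{LR} the use of geodesics avoiding the boundary, the local comparison of metrics behind Lemma \ref{local}, and the first moment argument in Step 2 of the final proof. No result of \cite{LR} is assumed. The exploration is a form of peeling by layers \cite{Angel,CLG}. Limits of $1$-Lipschitz inclusion maps were used by Gwynne and Miller \cite[Section 7.3]{GMsaw} to study glued quadrangulations. The argument with cluster sets is modeled on the classical one for the boundary extension of conformal maps.

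Section \ref{sec:prelim} states the known facts about the Brownian snake and the Brownian disk that we need. Section \ref{sec:peel} deals with triangulations, and Section \ref{sec:forest} with the pruned forest. In Section \ref{sec:limit} we construct the limiting map and prove the theorem. The appendix evaluates one partition function.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convergence of metric spaces}\label{sec:ghpu}

We consider compact metric spaces $(E,d,\mu,\gamma)$ carrying a finite measure and a continuous curve, up to isometries that preserve both. A curve defined on a compact interval is extended to $\R$ by constants. These spaces form a Polish space for the Gromov--Hausdorff--Prokhorov--uniform topology. A sequence converges if and only if its terms and its limit can be embedded isometrically in one compact space, so that the sets converge for the Hausdorff distance, the measures weakly, and the curves uniformly \cite[Proposition 1.5]{GM0}. The same holds with a marked point added.

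\subsection{The Brownian snake}

Let $\N_x$ be the Brownian snake excursion measure. Under $\N_x(\dd\omega)$, a Brownian excursion codes a compact rooted $\R$-tree $\mathcal T_\omega$. The It\^o measure is normalized so that the height exceeds $\ve$ with mass $1/(2\ve)$. The tree carries labels $\ell_a$, given by Brownian motion indexed by $\mathcal T_\omega$ and started from $x$. Its contour exploration $p_\omega:[0,\sigma]\to\mathcal T_\omega$ pushes Lebesgue measure forward to the volume measure.

Let $x>0$. The \emph{pruned tree} $\widetilde{\mathcal T}_\omega$ is the set of points whose strict ancestors all have positive labels. Its exploration $\tilde p_\omega:[0,\tilde\sigma]\to\widetilde{\mathcal T}_\omega$ is obtained from $p_\omega$ by deleting the open time intervals spent outside $\widetilde{\mathcal T}_\omega$. Each deleted interval explores a subtree rooted at a point of label $0$. We use two standard facts.

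\begin{itemize}
\item[(S1)] $\N_x$-a.e., the measures $\ve^{-2}\mathbf 1_{\{\ell_{\tilde p_\omega(s)}<\ve\}}\dd s$ on $[0,\tilde\sigma]$ converge weakly as $\ve\to0$ to a finite atomless measure, the \emph{exit local time}, with support $\{s:\ell_{\tilde p_\omega(s)}=0\}$. Its total mass $\z_0(\omega)$ satisfies $\N_x(\z_0)=1$. See \cite[Proposition 34]{Disks} and \cite[Section 2.2]{spine}.

\item[(S2)] $\N_x$-a.e., in every open time interval charged by the exit local time, a subtree containing a negative label has been deleted. Indeed, given the pruned labeled tree, the deleted subtrees indexed by exit local time form a Poisson measure with intensity $\mathbf 1_{[0,\z_0]}(u)\,\dd u\,\N_0$ (the special Markov property \cite[Appendix]{subor}), and $\N_0$ gives infinite mass to trees with a negative label.
\end{itemize}

\subsection{The Bettinelli--Miermont construction}\label{sec:BM}

We follow the presentation of \cite[Section 6]{spine}. Let $\be$ be a Brownian excursion of duration $\xi>0$. Given $\be$, let $\mathcal N=\sum_{i\in I}\delta_{(t_i,\omega_i)}$ be a Poisson measure with intensity $2\,\mathbf 1_{[0,\xi]}(t)\,\dd t\,\N_{\sqrt3\,\be_t}(\dd\omega)$. Grafting each $\mathcal T_{\omega_i}$ on $[0,\xi]$ at the point $t_i$ gives a compact $\R$-tree $\T$. It has a volume measure, and continuous labels with $\ell_t=\sqrt3\,\be_t$ on $[0,\xi]$. Running through the explorations $p_{\omega_i}$ in the order of the $t_i$ gives a continuous surjection $\ee:[0,\Sigma]\to\T$, with $\ee_0=0$ and $\ee_\Sigma=\xi$.

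A \emph{cyclic interval} with endpoints $s\le t$ is either $[s,t]$ or $[t,\Sigma]\cup[0,s]$. For $a,b\in\T$, let $m(a,b)$ be the largest value of $\min_{r\in J}\ell_{\ee_r}$ over the cyclic intervals $J$ whose endpoints satisfy $\{\ee_s,\ee_t\}=\{a,b\}$. Set
\begin{equation}\label{defD}
D^\circ(a,b)=\ell_a+\ell_b-2m(a,b),\qquad
D(a,b)=\inf_{a=a_0,a_1,\dots,a_k=b}\ \sum_{i=1}^kD^\circ(a_{i-1},a_i).
\end{equation}
Both functions are at least $|\ell_a-\ell_b|$. Let $\D=\T/\{D=0\}$. The projection $\Pi:\T\to\D$ is continuous, and $\D$ inherits labels and a volume measure $\V$. Labels are minimal at a unique point $x_*$ of $\D$, and $\ell_{x_*}<0$. Let $\Gamma(t)=\Pi(\Theta+t\bmod\xi)$ for $t\in[0,\xi]$, where $\Theta$ is independent and uniform on $[0,\xi]$.

The space $(\D,D,\V,\Gamma,x_*)$ is the \emph{curve-decorated free pointed Brownian disk} of perimeter $\xi$. The \emph{curve-decorated free Brownian disk} $(\D',D',\V',\Gamma')$ has the law of $(\D,D,\V,\Gamma)$ weighted by $\xi^2/\V(\D)$. We need the following facts, the first three of which hold almost surely.

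\begin{itemize}
\item[(D1)] $\D$ is a geodesic space homeomorphic to the closed disk, and $\Gamma$ is a simple loop with range $\partial\D$. We have $D(x_*,x)=\ell_x-\ell_{x_*}$ for all $x$. Moreover, $D(a,b)=0$ only if $D^\circ(a,b)=0$. See \cite{Bet}, in particular Theorem 13.

\item[(D2)] The pairs of points joined by a geodesic that avoids $\partial\D$ are dense in $\D\times\D$ \cite[Lemma 19]{BM}.

\item[(D3)] As $\ve\to0$, the measures $\ve^{-2}\mathbf 1_{\{D(x,\partial\D)<\ve\}}\V(\dd x)$ converge weakly to the image of Lebesgue measure on $[0,\xi]$ under $\Gamma$ \cite[Theorem 9]{Repre}.

\item[(D4)] For measurable $F\ge0$,
$\ \E[F(\D,D,\V,\Gamma,x_*)]=\xi^{-2}\,\E\big[\int\V'(\dd x)\,F(\D',D',\V',\Gamma',x)\big]$.
See \cite[Lemma 17]{BM} and \cite[Section 6]{Repre}.
\end{itemize}

Formula (D4) is usually stated without the curve. The curve can be added because, given the rest, it is a unit speed parametrization of the boundary with uniform origin and orientation, by (D3) and the invariance of the forest under time reversal. By absolute continuity, (D2), (D3) and the first sentence of (D1) also hold for $\D'$.

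\section{Peeling a pointed triangulation}\label{sec:peel}

\subsection{Boltzmann triangulations and their scaling limit}

Our triangulations may have loops and multiple edges. They have a simple boundary and are rooted at a boundary edge, with the outer face on its left. Give a triangulation with $k$ inner vertices the weight $g^k$, where $g=(12\sqrt3)^{-1}$. For $n\geq3$, let $W(n)$ be the total weight of the triangulations of the $n$-gon, and $W^\bullet(n)$ the total weight of those with a marked inner vertex. Then
\begin{equation}\label{W}
W(n)=\frac{6^n(2n-5)!!}{8\sqrt3\,n!}\sim c\,12^nn^{-5/2},\qquad
W^\bullet(n)=\frac{(2n-1)(2n-3)}3\,W(n),
\end{equation}
with $c>0$. The first formula is classical \cite[Section 2.2]{AC}, and the second is checked in the appendix. Normalizing the weights defines the Boltzmann and the pointed Boltzmann distributions.

A triangulation is viewed \emph{at scale $n$} as follows. Each edge is a segment of length $\delta_n=\sqrt{3/(2n)}$, each inner vertex has mass $\frac34n^{-2}$, and the boundary curve starts with the root edge and spends time $1/n$ on each edge. By \cite[Theorem 1.1]{AHS}, a Boltzmann triangulation of the $n$-gon at scale $n$ converges in law to the curve-decorated free Brownian disk of perimeter $1$.

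Let $(T_n,v_n)$ be a pointed Boltzmann triangulation of the $n$-gon. Then, at scale $n$ and with $\xi=1$,
\begin{equation}\label{convT}
(T_n,v_n)\xrightarrow[n\to\infty]{(d)}(\D,D,\V,\Gamma,x_*).
\end{equation}
Indeed, by \eqref{W} the mean total mass of the unpointed triangulation tends to $1=\E[\V'(\D')]$, so these masses are uniformly integrable. If $F$ is bounded and continuous, the functional $\int\mu(\dd x)F(E,d,\mu,\gamma,x)$ is continuous by Section \ref{sec:ghpu}, and is bounded by a constant times $\mu(E)$. Its expectation therefore converges, and (D4) identifies the limit.

\subsection{The hull and its complement}

Let $r_n$ be the graph distance from $v_n$ to $\partial T_n$. By \eqref{convT}, the event $G_n=\{r_n\ge2\}$ has probability tending to $1$. We argue on this event.

Consider a set of faces that is connected in the dual graph and has no vertex on $\partial T_n$. To \emph{fill} it is to add all faces that it separates from the outer face in the dual graph. The filled set and its complement are both connected in the dual graph. By planar duality they are separated by a simple cycle, whose edges are incident to the initial set.

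We grow a region around $v_n$, starting from the filled set of the faces incident to $v_n$. At each step, choose uniformly a boundary edge of the region among those having an endpoint as close to $v_n$ as possible, and add the face on the other side of this edge. If the third vertex of that face is not on $\partial T_n$, fill the region and continue. Otherwise call this vertex $\alpha$ and stop.

The final region $H_n$ has a simple boundary, of length $p_n$ say, which meets $\partial T_n$ only at $\alpha$. Remove the interior of $H_n$ and split $\alpha$ into two vertices. This leaves a triangulation $U_n$ of the $(n+p_n)$-gon. We root it so that its boundary runs first through the $n$ edges of $\partial T_n$ and then through the $p_n$ edges of $\partial H_n$. Let $j_n\in\{0,\dots,n-1\}$ be the position of $\alpha$ along $\partial T_n$.

\begin{proposition}\label{discrete}
Conditionally on $G_n$, the following holds.
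\begin{itemize}
\item[\rm(i)] Every vertex of $\partial H_n$ is at graph distance $r_n-1$ or $r_n$ from $v_n$.
\item[\rm(ii)] Given $p_n$, the map $U_n$ is a Boltzmann triangulation of the $(n+p_n)$-gon.
\item[\rm(iii)] $p_n/n$ converges in law to a variable $Y$ with density $\frac32(1+y)^{-5/2}$ on $\R_+$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $k$ be the distance from $v_n$ to the boundary of the current region. It does not decrease as the region grows. Initially all boundary vertices are at distance $1$, and a new boundary vertex is adjacent to one at distance $k$. By induction, all boundary vertices are at distance $k$ or $k+1$. Just before the last step the region is disjoint from $\partial T_n$, so $r_n\ge k+1$. The vertex $\alpha$ is at distance at most $k+1$, so $r_n=k+1$.

(ii) View $H_n$ as a triangulation of the $p_n$-gon, rooted at $\alpha$ and pointed at $v_n$. Let $H$ be a pointed triangulation of the $p$-gon, $U$ a triangulation of the $(n+p)$-gon, and $0\le j<n$. These data can be glued into a unique rooted pointed triangulation of the $n$-gon with a distinguished copy of $H$. The probability that the exploration of the glued map ends with this copy is a number $q(H)$ depending only on $H$. Indeed, a run that ends with $H$ inspects only faces of $H$, and its choices and fillings are the same whatever lies outside $H$. The inner vertices of the glued map are those of $U$ and the $|H|-1$ vertices of $H$ other than $\alpha$. If $U$ has $k(U)$ inner vertices, we get
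\[
\P\big(G_n,\ (H_n,U_n,j_n)=(H,U,j)\big)=\frac{q(H)\,g^{|H|-1}\,g^{k(U)}}{W^\bullet(n)}.
\]
This product form proves (ii).

(iii) Let $w(p)$ be the sum of $q(H)g^{|H|-1}$ over all $H$ of perimeter $p$, and set $b_p=\frac34\,12^pw(p)$. These numbers do not depend on $n$. Summing the last display and using \eqref{W}, we find
\begin{equation}\label{lawp}
\P(G_n,\,p_n=p)=\frac{n\,w(p)\,W(n+p)}{W^\bullet(n)}=(1+o(1))\,\frac{b_p}n\Big(1+\frac pn\Big)^{-5/2}
\end{equation}
as $n\to\infty$, uniformly in $p$. Since $\P(G_n)\to1$, summing over $p$ gives
\[
\sum_pb_p\,(x+p)^{-5/2}\sim x^{-3/2}
\]
as $x\to\infty$ along the integers, and then along the reals by monotonicity.

Karamata's Tauberian theorem for Stieltjes transforms \cite[Theorem 1.7.4]{BGT} states that, if $b_p\ge0$, $0<\beta\le\rho$ and $\sum_p b_p(x+p)^{-\rho}\sim x^{-\beta}$, then $\sum_{p\le x}b_p\sim\frac{\Gamma(\rho)}{\Gamma(\beta)\Gamma(\rho-\beta+1)}x^{\rho-\beta}$, with $\Gamma$ denoting here Euler's function. In our case $\sum_{p\le x}b_p\sim\frac32x$. Thus $n^{-1}\sum_pb_p\delta_{p/n}$ converges vaguely to $\frac32\,\dd y$ on $\R_+$. By \eqref{lawp}, the law of $p_n/n$ converges vaguely to $\frac32(1+y)^{-5/2}\dd y$, which is a probability measure.
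\end{proof}

\section{The pruned forest}\label{sec:forest}

\subsection{Definitions}

Let $\T^\star$ be the union of $[0,\xi]$ and of the pruned trees $\widetilde{\mathcal T}_{\omega_i}$. It is a compact subtree of $\T$, and we give it the restricted volume measure. The set $\T^\circ=\{a\in\T^\star:\ell_a>0\}$ is the connected component of $\{\ell>0\}$ in $\T$ that contains $(0,\xi)$. It is dense in $\T^\star$.

Running through the explorations $\tilde p_{\omega_i}$ in the order of the $t_i$ gives a continuous exploration $\ee^\star:[0,\Sigma^\star]\to\T^\star$. We set $\lambda_s=\ell_{\ee^\star_s}$ and $S_0=\{s:\lambda_s=0\}$. The exit local times of the trees, each placed in the time interval of its tree, add up to an atomless measure $\dd L$ carried by $S_0$. Write $L_s=\dd L([0,s])$. The total mass of $\dd L$ is $\z=\sum_i\z_0(\omega_i)$, and (S1) gives
\begin{equation}\label{EZ}
\E[\z]=2\xi.
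\end{equation}
Let $\kappa(u)=\inf\{s:L_s>u\}$ for $u<\z$, and $\kappa(\z)=\Sigma^\star$. Then $\kappa(u)\in S_0$ and $L_{\kappa(u)}=u$.

For $a,b\in\T^\circ$, define $m_\star(a,b)$ like $m(a,b)$, with $\ee^\star$ in place of $\ee$. Set $D^\circ_\star(a,b)=\ell_a+\ell_b-2m_\star(a,b)$ if $m_\star(a,b)>0$, and $D^\circ_\star(a,b)=\infty$ otherwise. Define $D_\star$ on $\T^\circ$ from $D^\circ_\star$ as in \eqref{defD}, using chains in $\T^\circ$.

The intervals deleted from $\ee$ begin and end at label $0$. So the stretches of $\ee^\star$ with positive labels are exactly the stretches of $\ee$ with positive labels that meet $\T^\circ$. Consequently, for $a,b\in\T^\circ$,
\begin{equation}\label{Dstar}
D^\circ_\star(a,b)=D^\circ(a,b)\ \text{ if }m(a,b)>0,\qquad D^\circ_\star(a,b)=\infty\ \text{ otherwise.}
\end{equation}
In particular $D_\star\ge D$.

\subsection{Comparison with the Brownian disk}

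\begin{lemma}\label{local}
If $a\in\T^\circ$, $b\in\T$ and $D(a,b)<\ell_a$, then $b\in\T^\circ$ and $D_\star(a,b)=D(a,b)$.
\end{lemma}

\begin{proof}
Suppose first that $D^\circ(a,b)<\ell_a$. Since $D^\circ(a,b)\ge\ell_a-m(a,b)$, we have $m(a,b)>0$. A cyclic interval with positive labels cannot contain the time $0$, so $a$ and $b$ are joined in $\T$ by a path with positive labels. Hence $b\in\T^\circ$, and $D^\circ_\star(a,b)=D^\circ(a,b)$ by \eqref{Dstar}.

In general, take any chain $a=a_0,\dots,a_k=b$ with $\sum_iD^\circ(a_{i-1},a_i)<\ell_a$. For each $i<k$,
\[
\ell_{a_i}\ge\ell_a-\sum_{j\le i}D^\circ(a_{j-1},a_j)>D^\circ(a_i,a_{i+1}).
\]
By the first case and induction, the chain stays in $\T^\circ$ and has the same cost for $D_\star^\circ$ as for $D^\circ$.
\end{proof}

\begin{lemma}\label{zeros}
Almost surely, the following holds for all $s<t$ in $S_0$.
\begin{itemize}
\item[\rm(i)] If $L_s=L_t$, there are times $s_k\to s$ and $t_k\to t$ outside $S_0$ such that $D_\star(\ee^\star_{s_k},\ee^\star_{t_k})=0$.
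\item[\rm(ii)] If $0<L_t-L_s<\z$, then $\Pi(\ee^\star_s)\ne\Pi(\ee^\star_t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the support property in (S1), $\lambda>0$ on $(s,t)$. For $k$ large, let $[s_k,t_k]$ be the connected component of $\{\lambda\ge1/k\}$ containing $(s+t)/2$. Then $D^\circ_\star(\ee^\star_{s_k},\ee^\star_{t_k})=0$, $s_k\to s$ and $t_k\to t$.

(ii) The points $a=\ee^\star_s$ and $b=\ee^\star_t$ are leaves of $\T^\star$, and $\ee^\star$ visits each of them only once. The measure $\dd L$ charges both $(s,t)$ and the complement of $[s,t]$. By (S2), a negative label has been deleted in each of these two sets. So every cyclic interval of $\ee$ between $a$ and $b$ contains a negative label. Thus $D^\circ(a,b)>0$, and $D(a,b)>0$ by (D1).
\end{proof}

\section{Passage to the limit}\label{sec:limit}

\subsection{The gluing map}

\begin{proposition}\label{glue}
Let $\xi=1$. One can couple $(\be,\mathcal N)$ with a variable $Y$ of density $\frac32(1+y)^{-5/2}$ and a space $(X,d,\nu,\gamma)$ which, given $Y$, is a curve-decorated free Brownian disk of perimeter $1+Y$, so that the following holds almost surely. Set
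\[
A=\gamma([1,1+Y]),\qquad h(x)=d(x,A),\qquad X^\circ=X\setminus A.
\]
There is a map $\pi:X\to\D$ such that:
\begin{itemize}
\item[\rm(a)] $\min\{d(x,y),\,h(x)+h(y)\}\le D(\pi(x),\pi(y))\le d(x,y)$ for all $x,y\in X$;
\item[\rm(b)] $\ell_{\pi(x)}=h(x)$ for all $x\in X$, and $\pi(\gamma(t))=\Pi(t)$ for all $t\in[0,1]$;
\item[\rm(c)] the set $O=\pi(X^\circ)$ is open in $\D$, and $\pi_*\nu$ is the restriction of $\V$ to $O$.
\end{itemize}
\end{proposition}

\begin{proof}
Condition on $G_n$, which does not affect \eqref{convT}. Write $(T_n,D_n,\V_n,\Gamma_n)$ and $(U_n,d_n,\nu_n,\gamma_n)$ for the two triangulations at scale $n$. Let $A_n=\gamma_n([1,1+p_n/n])$ and $h_n=d_n(\cdot,A_n)$. Let $\pi_n:U_n\to T_n$ be the map that undoes the cut. It is $1$-Lipschitz, sends $A_n$ onto $\partial H_n$, and restricts to a length-preserving homeomorphism from $U_n\setminus A_n$ onto $T_n\setminus H_n$.

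A path of $T_n$ can be lifted to $U_n$ until it first meets $H_n$. This gives
\begin{equation}\label{n1}
T_n=\pi_n(U_n)\cup H_n,\qquad D_n(\pi_n(x),H_n)=h_n(x).
\end{equation}
A geodesic of $T_n$ either avoids $H_n$, and then lifts, or meets $H_n$. Therefore
\begin{equation}\label{n2}
\min\{d_n(x,y),\,h_n(x)+h_n(y)\}\le D_n(\pi_n(x),\pi_n(y))\le d_n(x,y).
\end{equation}
Every path from $\pi_n(x)$ to $v_n$ meets $\partial H_n$. So Proposition \ref{discrete}(i) and \eqref{n1} give
\begin{equation}\label{n3}
\big|D_n(v_n,\pi_n(x))-D_n(v_n,\partial T_n)-h_n(x)\big|\le\delta_n.
\end{equation}
Finally, $\pi_n(\gamma_n(t))=\Gamma_n(j_n/n+t\bmod1)$ for $t\in[0,1]$, and the measure $\V_n-(\pi_n)_*\nu_n$ is nonnegative and carried by $H_n$.

By Proposition \ref{discrete}, the theorem of \cite{AHS} and scaling, $(U_n,p_n/n)$ converges in law to a pair $(X,Y)$ distributed as in the statement. Along a subsequence this holds jointly with \eqref{convT}. By Skorokhod's theorem we may assume that both convergences are almost sure. Enlarging the probability space, we may also assume that the discrete spaces still come from triples $(T_n,H_n,U_n)$ as above, and that the limit in \eqref{convT} is built from some $(\be,\mathcal N,\Theta)$.

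Fix an outcome. As in Section \ref{sec:ghpu}, embed the $U_n$ and $X$ in one compact space, and the $T_n$ and $\D$ in another. Along a further subsequence, $j_n/n$ tends to some $\theta$, the sets $H_n$ tend to a compact set $H\subset\D$, and the graphs of the $\pi_n$ converge for the Hausdorff distance. The limit of these graphs projects onto $X$, and any two of its points $(x,x')$ and $(y,y')$ satisfy $D(x',y')\le d(x,y)$. It is therefore the graph of a $1$-Lipschitz map $\pi:X\to\D$. If $x_n\in U_n$ tends to $x$, then $\pi_n(x_n)\to\pi(x)$, and also $h_n(x_n)\to h(x)$ because $A_n\to A$.

Now \eqref{n2} gives (a). By (D1), $D(x_*,\partial\D)=-\ell_{x_*}$, so \eqref{n3} gives $\ell_{\pi(x)}=h(x)$. We also get $\pi(\gamma(t))=\Pi(\Theta+\theta+t\bmod1)$ for $t\in[0,1]$. At $t=0$ this point has label $h(\gamma(0))=0$. Since $\be>0$ on $(0,1)$, the number $\Theta+\theta$ is an integer, and (b) follows.

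From \eqref{n1} we obtain $\D=\pi(X)\cup H$ and $D(\pi(x),H)=h(x)$. Hence $O=\D\setminus H$, which is open. The measures $(\pi_n)_*\nu_n$ converge weakly to $\pi_*\nu$, so $\V-\pi_*\nu$ is carried by $H$. Since $\nu(A)=0$ by (D3), this proves (c).
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Le Gall and Riera]\label{main}
Almost surely, $D_\star$ extends to a continuous pseudo-metric on $\T^\star$. Let $\U=\T^\star/\{D_\star=0\}$, with projection $\Pi_\star$, and let $\V_\star$ be the image of the volume measure under $\Pi_\star$. Set
\[
\Gamma^\star(t)=\Pi_\star(t)\quad(0\le t\le\xi),\qquad
\Gamma^\star(\xi+\z-u)=\Pi_\star(\ee^\star_{\kappa(u)})\quad(0\le u\le\z).
\]
Then $\xi+\z$ has density $\frac32\,\xi^{3/2}z^{-5/2}\mathbf 1_{\{z>\xi\}}$ and, given $\z$, the space $(\U,D_\star,\V_\star,\Gamma^\star)$ is a curve-decorated free Brownian disk of perimeter $\xi+\z$. Labels are the distances to the arc $\Gamma^\star([\xi,\xi+\z])$.
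\end{theorem}

\begin{proof}
By scaling we may take $\xi=1$. We work in the coupling of Proposition \ref{glue}, and show that $\z=Y$ and that $(\U,D_\star,\V_\star,\Gamma^\star)$ is isomorphic to $(X,d,\nu,\gamma)$ almost surely.

\medskip
\noindent\emph{Step 1: the metric and the volume away from $A$.}
The set $O$ is open by (c). It is connected, because $X^\circ$ is a closed disk with a boundary arc removed. By (b) it equals $\pi(X)\cap\{\ell>0\}$, so it is relatively closed in $\{\ell>0\}$. The set $\Pi(\T^\circ)$ has the same three properties: it is open by Lemma \ref{local}, it is connected, and it equals $\Pi(\T^\star)\cap\{\ell>0\}$. Both sets contain $\Pi(1/2)$, so they coincide. Lemma \ref{local} also shows that $\Pi^{-1}(O)=\T^\circ$.

By (a), $\pi$ is a homeomorphism from $X^\circ$ onto $O$. We can thus define a continuous surjection
\[
\phi=\pi^{-1}\circ\Pi:\T^\circ\longrightarrow X^\circ,
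\]
and $h(\phi(a))=\ell_a$. By (c), $\phi$ sends the volume measure of $\T^\circ$ to $\nu$. We claim that
\begin{equation}\label{iso}
d(\phi(a),\phi(b))=D_\star(a,b),\qquad a,b\in\T^\circ.
\end{equation}

Write $x=\phi(a)$ and $y=\phi(b)$. If $D^\circ_\star(a,b)<\infty$, then \eqref{Dstar} gives
\[
D(\pi(x),\pi(y))\le D^\circ_\star(a,b)<\ell_a+\ell_b=h(x)+h(y),
\]
and (a) forces $d(x,y)\le D^\circ_\star(a,b)$. Summing along chains, we get $d(x,y)\le D_\star(a,b)$ for all $a,b\in\T^\circ$.

Conversely, if $d(x,y)<h(x)$, then $D(a,b)\le d(x,y)<\ell_a$, and Lemma \ref{local} gives $D_\star(a,b)\le d(x,y)$. For general $x,y\in X^\circ$ and small $\ve>0$, (D2) provides a path from $x$ to $y$ in $X^\circ$ of length at most $d(x,y)+\ve$. Cut it into pieces shorter than the minimum of $h$ on the path, and choose preimages of the cut points under $\phi$. Applying the previous bound to each piece gives $D_\star(a,b)\le d(x,y)+\ve$. This proves \eqref{iso}.

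\medskip
\noindent\emph{Step 2: the length of $A$.}
Let $\mu$ be the image under $\gamma$ of Lebesgue measure on $[1,1+Y]$. Define measures on $X$ and on $[0,\Sigma^\star]$ by
\[
\nu_\ve=\ve^{-2}\mathbf 1_{\{h(x)<\ve\}}\,\nu(\dd x),\qquad
\eta_\ve=\ve^{-2}\mathbf 1_{\{\lambda_s<\ve\}}\,\dd s.
\]
By (D3), every weak limit of $\nu_\ve$ as $\ve\to0$ is dominated by the boundary measure of $X$, is carried by $A$, and agrees with the boundary measure outside $\gamma([0,1])$. Hence $\nu_\ve\to\mu$.

The set $S_0$ has zero Lebesgue measure by (S1). So $f=\phi\circ\ee^\star$ is defined almost everywhere, and $f_*\eta_\ve=\nu_\ve$ by Step 1. In particular the total mass of $\eta_\ve$ tends to $Y$. On the time interval of each tree, $\eta_\ve$ converges to $\dd L$ by (S1), so Fatou's lemma gives $\z\le Y$. But $\E[Y]=2=\E[\z]$ by \eqref{EZ}. Therefore $\z=Y$ almost surely.

It follows that the mass of $\eta_\ve$ outside the intervals of finitely many trees tends to the total exit measure of the other trees, which can be made arbitrarily small. Thus $\eta_\ve\to\dd L$ weakly on $[0,\Sigma^\star]$.

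\medskip
\noindent\emph{Step 3: extension to the points of label zero.}
We have $\pi_*\nu_\ve=(\Pi\circ\ee^\star)_*\eta_\ve$, and the maps $\pi$ and $\Pi\circ\ee^\star$ are continuous. Letting $\ve\to0$ gives
\[
\pi_*\mu=(\Pi\circ\ee^\star)_*\dd L.
\]
By Lemma \ref{zeros}(ii), $L$ takes at most two values on the intersection of $S_0$ with a fiber of $\Pi\circ\ee^\star$. Since $L$ is continuous, every fiber has zero $\dd L$-measure. So $\pi_*\mu$ has no atom, and $\pi$ is not constant on any nondegenerate subarc of $A$.

Let $a\in\T^\star\setminus\T^\circ$, and let $B_\delta$ be the ball of radius $\delta$ around $a$ for the tree metric. The set $B_\delta\cap\T^\circ$ is nonempty. It is connected, as the intersection of two connected subsets of an $\R$-tree. Hence the cluster set
\[
K_a=\bigcap_{\delta>0}\overline{\phi(B_\delta\cap\T^\circ)}
\]
is nonempty, compact and connected. It lies in $A$ because $h\circ\phi=\ell$, and $\pi$ is constant on it because $\pi\circ\phi=\Pi$. So $K_a$ is a single point, which means that $\phi$ has a limit at $a$.

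Thus $\phi$ extends to a continuous map $\T^\star\to X$, which is onto since $X^\circ$ is dense. The identities $h\circ\phi=\ell$ and $\pi\circ\phi=\Pi$ persist. By \eqref{iso}, $D_\star$ extends continuously to $\T^\star$, and $\phi$ induces an isometry from $\U$ onto $X$ that sends $\V_\star$ to $\nu$.

\medskip
\noindent\emph{Step 4: the boundary curve.}
By (b), $\phi(t)=\gamma(t)$ for $t\in(0,1)$, and then for $t\in[0,1]$ by continuity. It remains to treat $A$.

The map $f=\phi\circ\ee^\star$ is now continuous on $[0,\Sigma^\star]$, so Step 2 gives $f_*\dd L=\mu$. By Lemma \ref{zeros}(i) and \eqref{iso}, $f(s)=f(t)$ whenever $s,t\in S_0$ and $L_s=L_t$. Since $L$ maps the compact set $S_0$ continuously onto $[0,\z]$, there is a continuous path $\beta:[0,\z]\to A$ with $f=\beta\circ L$ on $S_0$. We have $\beta(u)=\phi(\ee^\star_{\kappa(u)})$, and $\beta$ sends Lebesgue measure to $\mu$.

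The endpoints $\beta(0)=\gamma(0)=\gamma(1+Y)$ and $\beta(\z)=\gamma(1)$ are distinct. Together with Lemma \ref{zeros}(ii), this shows that $\beta$ is injective. So $\beta([0,u])$ is the subarc of $A$ that starts from $\gamma(1+Y)$ and has $\mu$-measure $u$. In other words $\beta(u)=\gamma(1+Y-u)$, and our isometry sends $\Gamma^\star$ to $\gamma$. The assertion about labels is the identity $h\circ\phi=\ell$.
\end{proof}

\noindent\emph{Remark.} The proof also recovers the description of $\{D_\star=0\}$ in \cite[Proposition 5]{LR}, which is needed for the spatial Markov property. On $\T^\circ$, the condition $D_\star=0$ is equivalent to $D^\circ_\star=0$, by (D1) and \eqref{Dstar}. For $s<t$ in $S_0$, Step 4 shows that $D_\star(\ee^\star_s,\ee^\star_t)=0$ if and only if $L_s=L_t$, that is, if and only if $\lambda>0$ on $(s,t)$.

\section*{Appendix}

We check the formula for $W^\bullet(n)$ in \eqref{W}. The number of triangulations of the $n$-gon with $k$ inner vertices is \cite[Theorem 1.1]{BF}
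\[
t(n,k)=4^{k-1}\frac{(2n+3k-5)!!}{k!\,(2n+k-1)!!}\;n\binom{2n}n.
\]
Rearranging,
\[
(k+1)\,t(n,k+1)=\frac12\binom{2n}n\,8^k\,\frac n{n+3k/2}\binom{n+3k/2}k.
\]
By Lagrange inversion, $\sum_{k\ge0}\frac n{n+3k/2}\binom{n+3k/2}kz^k=B(z)^n$, where $B$ is the power series solving $B=1+zB^{3/2}$. The function $(B-1)B^{-3/2}$ increases on $[1,3]$ from $0$ to its maximum $2/(3\sqrt3)=8g$, so $B(8g)=3$. Hence
\[
W^\bullet(n)=\frac g2\binom{2n}n3^n=\frac{6^n(2n-1)!!}{24\sqrt3\,n!}=\frac{(2n-1)(2n-3)}3\,W(n).
\]

\end{document}
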